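\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\DL}{DL_{N,d}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\av}{av}
\newcommand{\proofof}[1]{\medskip\noindent\textbf{Proof of #1}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Independent Sets and Colorings in Regular Linear Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use entropy to count independent sets in regular linear hypergraphs. For fixed $1\le k<r$, we show that a $d$-regular linear $r$-uniform hypergraph on $N$ vertices has at most $2^{N(k/r+O(1/d))}$ vertex sets that meet every edge at most $k$ times, and that the order $1/d$ is best possible. This settles a problem left open by Cohen, Perkins, Sarantis and Tetali. We obtain the same accuracy for independent sets of a fixed size and for proper colorings. All of these results come from a bound on the partition function of a spin system with hard constraints. Its error term is $O(N/d)$ if and only if the dominant phases of the system support no nontrivial pairwise independent distribution.
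\end{abstract}

\section{Introduction}

How many independent sets can a hypergraph have if each vertex lies in exactly $d$ edges and no two edges share more than one vertex? The exponential growth rate for large $d$ is known. In this paper we determine how quickly that rate is approached, both for independent sets and for a wide class of coloring problems.

An \emph{$r$-graph} is a hypergraph whose edges all have size $r\ge2$. It is \emph{linear} if any two edges have at most one common vertex. For $1\le k<r$, a set of vertices is \emph{$k$-independent} if it contains at most $k$ vertices of each edge. The cases $k=1$ and $k=r-1$ are the \emph{strong} and \emph{weak} independent sets. Write $i^k(G)$ for the number of $k$-independent sets in $G$, and $i^k_t(G)$ for the number of size $t$. For graphs the extremal problem was solved by Kahn \cite{Kahn} in the bipartite case and by Zhao \cite{Zhao} in general.

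\begin{theorem}[Kahn, Zhao]
A $d$-regular graph $G$ on $N$ vertices satisfies
\[
i^1(G)\le (2^{d+1}-1)^{N/2d}\le 2^{N\left(\frac12+\frac1{2d}\right)}.
\]
\end{theorem}

Carroll, Galvin and Tetali \cite{CGT} proved a bound of the same accuracy for sets of a fixed size: with $h$ the binary entropy function in bits,
$i^1_t(G)\le 2^{N(h(2t/N)/2+1/d)}$. They first bounded the partition function at every activity, using an entropy inequality adapted to an ordering of the vertices (see \cite{MT}). They then chose the activity to single out the required size.

Linear hypergraphs were considered by Ordentlich and Roth \cite{OR}, in connection with multidimensional constrained codes.

\begin{theorem}[Ordentlich and Roth]\label{thm-OR}
A $d$-regular linear $r$-graph $G$ on $N$ vertices satisfies
\[
i^1(G)\le 2^{N\left(\frac1r+O\left(\frac{\log^2 (rd)}{rd}\right)\right)}.
\]
\end{theorem}

For general $k$ the leading term in the exponent is $kN/r$. Balobanov and Shabanov \cite{BS} proved this with an error term that is, apart from logarithms, $N$ times a fractional power of $1/d$. The container theorems of \cite{BMS,ST} also lead to errors of that kind. Cohen, Perkins, Sarantis and Tetali \cite{CPST} studied the second term by the occupancy method. They assumed that $G$ has no \emph{cross-edges}, that is, no edge that contains two neighbors of a vertex without containing the vertex itself. Under this assumption they obtained the error $O(N/d^{1/(r-1)})$ for weak independent sets, and the optimal error $O(N/d)$ for strong independent sets when $r=3$. They left the general case open.

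\begin{question}\label{q}
Fix $1\le k<r$. What is the order in $d$ of the largest value of $\frac1N\log_2 i^k(G)-\frac kr$ over $d$-regular linear $r$-graphs $G$?
\end{question}

(See \cite{ZX} for recent work on occupancy and variance fractions in this setting. Without linearity, the maximum number of weak independent sets was conjectured in \cite{BBN} and established in \cite{CFGY}. For $r\ge3$ it has a larger leading term.)

We show that the answer is $1/d$ for all $k$ and $r$. For the lower bound, let $L_d$ be the $r$-graph with parts $\{i\}\times\mathbb{Z}_{rd}$, $1\le i\le r$, and edges
\[
\{(i,x+iy):1\le i\le r\},\qquad x\in\mathbb{Z}_{rd},\quad 0\le y<d.
\]
It is $d$-regular, and it is linear because $|(i-j)(y-y')|<rd$. When $r^2d\,|\,N$, write $\DL$ for the disjoint union of $N/(r^2d)$ copies of $L_d$.

\begin{theorem}\label{thm-ind}
Fix $1\le k<r$ and $\alpha\in(0,1)$. There are positive constants $c=c(r)$, $C=C(r)$ and $C'=C'(r,\alpha)$ for which the following holds. Every $d$-regular linear $r$-graph $G$ on $N$ vertices satisfies
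\begin{equation}\label{ind-ub}
i^k(G)\le 2^{N\left(\frac kr+\frac Cd\right)}
\qquad\mbox{and}\qquad
i^k_t(G)\le 2^{N\left(\frac kr h(\alpha)+\frac{C'}d\right)},
\end{equation}
the latter when $t=\alpha kN/r$ is an integer. In the other direction, for the same $t$,
\begin{equation}\label{ind-lb}
i^k(\DL)\ge 2^{N\left(\frac kr+\frac cd\right)}
\quad\mbox{and}\quad
i^k_t(\DL)\ge\frac12\binom{kN/r}{t}\binom rk^{\frac{N}{r^2d}\left(1-2k(1-\alpha)^{rd}\right)}.
\end{equation}
\end{theorem}

By Stirling's formula, the two bounds for sets of size $t$ also have second terms of the same order, once $d$ is large and $d=o(N/\log N)$. Our constants are not explicit, and we do not identify an exact maximizer. Unlike Theorem \ref{thm-OR}, our bound treats $r$ as fixed.

\medskip

Theorem \ref{thm-ind} follows from a result about general spin systems. A \emph{system} consists of a finite set $\Omega$ of colors, activities $\lambda_a>0$ for $a\in\Omega$, and a nonempty set $\cR\subseteq\Omega^r$ that is invariant under permuting coordinates. A \emph{coloring} of an $r$-graph $G=(V,E)$ is an $x\in\Omega^V$ whose restriction $x_e$ lies in $\cR$ for every edge $e$. The partition function is
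\[
Z(G)=\sum_{\text{colorings }x}\ \prod_{v\in V}\lambda_{x_v}.
\]
A \emph{box} is a tuple $A=(A_1,\dots,A_r)$ of nonempty subsets of $\Omega$ with $A_1\times\dots\times A_r\subseteq\cR$. Its weight is $\prod_i\lambda(A_i)$, where $\lambda(B)=\sum_{a\in B}\lambda_a$. Let $\eta$ be the largest weight of a box, and let $\cD$ be the set of boxes of weight $\eta$, which we call \emph{dominant}. We call the system \emph{rigid} if every probability distribution on $\cD$ with pairwise independent coordinates $A_1,\dots,A_r$ is a point mass.

\begin{theorem}\label{thm-main}
For each system there is a constant $C$ such that every $d$-regular linear $r$-graph $G$ on $N$ vertices satisfies
\begin{equation}\label{main-ub}
Z(G)\le\left\{
\begin{array}{ll}
\eta^{N/r}\exp\left(CN/d^{1/(r-1)}\right)&\mbox{for every system}\\[4pt]
\eta^{N/r}\exp\left(CN/d\right)&\mbox{for a rigid system.}
\end{array}\right.
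\end{equation}
If $|\cD|\ge2$, then $Z(\DL)\ge\eta^{N/r}\exp(cN/d)$ for some $c>0$ depending only on the system. If the system is not rigid, then the second bound in (\ref{main-ub}) fails for every constant $C$.
\end{theorem}

When $r=2$ every system is rigid, and the error $O(N/d)$ is that of Galvin and Tetali \cite{GT} and of the nonbipartite extension used in \cite{CGT}. The simplest system that is not rigid has $r=3$ and $\Omega=\{0,1\}$, with unit activities and with $\cR$ the triples of even sum. Here $\eta=1$, while the lines of a binary projective space form a linear $3$-graph with $N=2d+1$ and at least $N+1$ colorings.

The usual notions of proper coloring give rigid systems.

\begin{corollary}\label{cor-col}
Fix $r,q\ge2$. A $d$-regular linear $r$-graph on $N$ vertices has at most $\eta^{N/r}e^{O(N/d)}$ colorings with $q$ colors of either of the following kinds, where
\[
\eta=\left\{
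\begin{array}{ll}
\prod_{i=0}^{r-1}\left(q-\left\lfloor\frac{q+i}r\right\rfloor\right)&\mbox{if no edge may be monochromatic}\\[6pt]
\prod_{i=0}^{r-1}\left\lfloor\frac{q+i}r\right\rfloor&\mbox{if no edge may repeat a color, and $q\ge r$.}
\end{array}\right.
\]
In both cases $\DL$ has at least $\eta^{N/r}e^{\Omega(N/d)}$ such colorings.
\end{corollary}

We follow the plan of \cite{CGT}: we bound the partition function by revealing the vertices in order, and then tune the activity. As in Radhakrishnan's proof of Br\'egman's theorem \cite{Rad}, the order is random. Revealing a random set of vertices makes a typical edge look nearly independent. This is the principle of correlation rounding \cite{RT,MR}, which was applied to partition functions in \cite{JKR} and to hypergraphs in \cite{KS}. It yields the first bound in (\ref{main-ub}). The loss arises because we may have to see $r-1$ vertices of an edge before learning anything about the last one.

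The new step is to reveal something else first. A coloring that keeps most of the available entropy lies close to a pattern of dominant boxes, and in a rigid system that pattern can be detected from \emph{pairs} of vertices. It can therefore be described at cost $O(N/d)$. Imperfections in the pattern add to the cost, but by much less than the entropy they destroy. Pairwise independence plays a similar dividing role in the work of Austrin and Mossel \cite{AM} on constraint satisfaction, and our description of the pattern is an entropic relative of the rank bound for design matrices \cite{BDWY}.

\section{Counting Colorings}\label{sec-gen}

Fix a system and a $d$-regular linear $r$-graph $G=(V,E)$ on $N$ vertices, with $Z(G)>0$. From now on logarithms are natural, and $H$ and $I$ denote entropy and mutual information. The letters $c$ and $C$ denote positive constants that depend only on the system and may change from line to line. We write $\av_v$ and $\av_e$ for averages over $V$ and $E$. Since $G$ is regular, a uniform vertex of a uniform edge is uniform on $V$.

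Let $\cA$ be the family of nonempty subsets of $\Omega$, and put $\kappa=\min_a\lambda_a/\lambda(\Omega)$. For $B\in\cA$, let $\pi_B$ be the distribution on $B$ proportional to the activities, so that $\pi_B(a)\ge\kappa$ for $a\in B$. For a distribution $p$ on $\Omega$ set
\[
\psi(p)=H(p)+\sum_a p(a)\log\lambda_a.
\]
If $p$ is supported in $B$, then Jensen's inequality gives $\psi(p)\le\log\lambda(B)$, with equality only for $p=\pi_B$. Now let $p$ be arbitrary and $0<\theta\le1/2$. Multiply the activities outside $B$ by $\kappa\theta$. The total activity is then at most $(1+\theta)\lambda(B)$, so the same inequality gives
\begin{equation}\label{tilt}
\psi(p)\le\log\lambda(B)+\theta+C\log(1/\theta)\,p(\Omega\sm B).
\end{equation}

For $0\le t\le1$, let $S_t$ be a random subset of $V$ that contains each vertex independently with probability $t$, independently of all other random variables. Entropies that involve $S_t$ are computed for each fixed value of $S_t$ and then averaged. The \emph{total correlation} of a distribution $\mu$ on $r$-tuples, with marginals $p_1,\dots,p_r$, is
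\[
T(\mu)=\sum_iH(p_i)-H(\mu).
\]
It equals the relative entropy of $\mu$ with respect to $p_1\times\dots\times p_r$.

Our first lemma contains the only use of linearity in the upper bounds. The identity in it is the ``area theorem'' of coding theory \cite{AKB}.

\begin{lemma}\label{lem-chain}
Let $X=(X_v)_{v\in V}$ and $W$ be finitely valued random variables, and set
\[
f(t)=\av_v H(X_v\,|\,W,X_{S_t\sm v}).
\]
Then $f$ is a polynomial, nonincreasing on $[0,1]$, and $H(X_{S_t}|W)=N\int_0^tf$. Let $\mu_e$ be the conditional law of $X_e$ given $W$ and $X_{S_t\sm e}$. For $0<t\le1/2$,
\begin{align}
\av_e\sum_{\{u,v\}\subseteq e}I(X_u;X_v\,|\,W,X_{S_t\sm e})&\le \frac{r2^r|f'(t)|}{d},\label{pairs}\\
\av_e\E\,T(\mu_e)&\le\frac{r|f'(t)|}{d\,t^{r-2}}.\label{total}
\end{align}
\end{lemma}

\proofof{Lemma \ref{lem-chain}}
For any function $g$ on subsets of $V$,
\[
\frac{d}{dt}\E g(S_t)=\sum_u\E\big[g(S_t\cup u)-g(S_t\sm u)\big].
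\]
Taking $g(S)=H(X_S|W)$ gives the integral formula. Taking $g(S)=H(X_v|W,X_{S\sm v})$ gives
\[
-Nf'(t)=2\sum_{\{u,v\}\subseteq V}J_{uv},\qquad J_{uv}=I(X_u;X_v\,|\,W,X_{S_t\sm\{u,v\}})\ge0.
\]
There are $Nd/r$ edges and each pair lies in at most one of them, so
\begin{equation}\label{linear}
\av_e\sum_{\{u,v\}\subseteq e}J_{uv}\le\frac{r|f'(t)|}{2d}.
\end{equation}
Let $u,v\in e$ and $B\subseteq e\sm\{u,v\}$. Keeping only the outcomes in which $S_t$ meets $e\sm\{u,v\}$ in exactly $B$, we find
\[
J_{uv}\ge t^{|B|}(1-t)^{r-2-|B|}\,I(X_u;X_v\,|\,W,X_{S_t\sm e},X_B).
\]
The case $B=\emptyset$ gives (\ref{pairs}). For (\ref{total}), write $e=\{v_1,\dots,v_r\}$. By the chain rule,
\[
\E\,T(\mu_e)=\sum_{i<j}I(X_{v_i};X_{v_j}\,|\,W,X_{S_t\sm e},X_{v_1},\dots,X_{v_{i-1}})\le t^{2-r}\sum_{i<j}J_{v_iv_j}.
\]
Now apply (\ref{linear}).
\qed

Next we consider a single edge. A distribution $\mu$ on $\cR$ with marginals $p_i$ is \emph{near} $A\in\cD$ if $\|p_i-\pi_{A_i}\|_\infty<\kappa/4$ for all $i$. In that case $p_i>3\kappa/4$ on $A_i$ and $p_i<\kappa/4$ elsewhere, so $A$ is determined by $\mu$. We call $\mu$ \emph{bad} if it is near no dominant box.

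\begin{lemma}\label{lem-edge}
Let $\mu$ be a distribution on $\cR$. If $\mu$ is near $A\in\cD$, then
\begin{equation}\label{leak}
\sum_ip_i(\Omega\sm A_i)\le CT(\mu).
\end{equation}
For every $\mu$ and every $0<\theta\le1/2$,
\begin{equation}\label{edge}
\sum_i\psi(p_i)\le\log\eta-c\,\mathbf{1}_{\{\mu\text{ bad}\}}+r\theta+C\log(1/\theta)\,T(\mu).
\end{equation}
\end{lemma}

\proofof{Lemma \ref{lem-edge}}
Put $P=p_1\times\dots\times p_r$. As $\mu$ is supported in $\cR$, we have $T(\mu)\ge-\log P(\cR)\ge P(\Omega^r\sm\cR)$. Suppose that $\mu$ is near $A$, and let $a\notin A_i$. Since $A$ is dominant, adding $a$ to $A_i$ does not give a box. So some tuple outside $\cR$ has $a$ in position $i$ and an element of $A_j$ in each position $j\ne i$. Hence $T(\mu)\ge(\kappa/2)^{r-1}p_i(a)$. This proves (\ref{leak}), and (\ref{edge}) then follows for such $\mu$ from (\ref{tilt}).

The bad distributions form a compact set, on which $T$ and $g(\mu)=\sum_i\psi(p_i)-\log\eta$ are continuous. If $T(\mu)=0$, then $\mu=P$ and the supports of the $p_i$ form a box $A$. Thus $g(\mu)\le0$, with equality only if $A\in\cD$ and $p_i=\pi_{A_i}$ for all $i$. So $g<0$ at every bad $\mu$ with $T(\mu)=0$. By compactness there is $c>0$ such that $g\le-c$ at every bad $\mu$ with $T(\mu)\le c$. Since $g$ is bounded, $g\le-c+CT$ at every bad $\mu$.
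\qed

Let $X$ be a random coloring of $G$, chosen with probability proportional to $\prod_v\lambda_{X_v}$. Then $\log Z(G)=H(X)+\sum_v\E\log\lambda_{X_v}$. For a finitely valued random variable $W$, jointly distributed with $X$, define
\[
F_W(t)=\av_v\Big(H(X_v\,|\,W,X_{S_t\sm v})+\E\log\lambda_{X_v}\Big)-\frac{\log\eta}r.
\]
We write $F$ when $W$ is constant. Note that $F_W\le F\le C$. By Lemma \ref{lem-chain},
\begin{equation}\label{master}
\frac{\log Z(G)}N-\frac{\log\eta}r=\frac{I(X;W)}N+\int_0^1F_W(t)\,dt.
\end{equation}

For $v\in e$, the entropy in the definition of $F_W$ can only increase if we condition on $X_{S_t\sm e}$ in place of $X_{S_t\sm v}$. Therefore $rF_W(t)+\log\eta$ is at most the average over $e$ of the expected left side of (\ref{edge}) for $\mu=\mu_e$. Combining (\ref{edge}) with (\ref{total}), we obtain
\begin{equation}\label{ode}
F_W(t)+c\,\av_e\Prob(\mu_e\text{ is bad})\le\theta+C\log(1/\theta)\,\frac{|F_W'(t)|}{d\,t^{r-2}}
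\end{equation}
for all $t,\theta\in(0,1/2]$. The next lemma integrates inequalities of this form. Write $f_+=\max\{f,0\}$.

\begin{lemma}\label{lem-decay}
Let $m\ge1$, $C_0\ge1$ and $\tau\ge0$. Suppose that $f$ is differentiable and nonincreasing on $[0,1]$, that $f(0)\le C_0$, and that
\[
f(t)\le\theta+C_0\log(1/\theta)\left(\tau+\frac{|f'(t)|}{d\,t^{m-1}}\right)
\]
for all $t,\theta\in(0,1/2]$. Then for the same $t$ and $\theta$, with $C$ depending only on $C_0$ and $m$,
\begin{align}
f_+(t)&\le\theta+C\log(1/\theta)\left(\tau+\frac{f_+(t/2)}{d\,t^m}\right),\label{step}\\
f(t)&\le C\Big(\min\{1,(d\,t^m)^{-2}\}+\tau\log d\Big).\label{decay}
\end{align}
\end{lemma}

\proofof{Lemma \ref{lem-decay}}
For (\ref{step}) we may assume $f(t)>0$. The mean value theorem gives $t'\in(t/2,t)$ with $|f'(t')|\le2f_+(t/2)/t$. Use $f(t)\le f(t')$ and the hypothesis at $t'$.

For (\ref{decay}) put $x=d\,t^m\le d$. We may assume that $x$ exceeds a large constant, since otherwise $f\le C_0$ suffices. With $\theta=x^{-2}$, (\ref{step}) then gives
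\[
f_+(u)\le x^{-2}+C\tau\log x+x^{-2/3}f_+(u/2)\qquad\mbox{for }u=t,\ t/2,\ t/4.
\]
Together these imply $f(t)\le3(x^{-2}+C\tau\log x)+C_0x^{-2}$.
\qed

\proofof{the first bound in (\ref{main-ub})}
By (\ref{ode}), Lemma \ref{lem-decay} applies to $F$ with $m=r-1$ and $\tau=0$. Hence
\begin{equation}\label{Fdecay}
F(t)\le C\min\{1,(d\,t^{r-1})^{-2}\}
\end{equation}
for $0<t\le1/2$, and by monotonicity also for $1/2<t\le1$ after enlarging $C$. The integral of the right side is at most $2Cd^{-1/(r-1)}$. Now use (\ref{master}) with $W$ constant.
\qed

\section{Counting Colorings in Rigid Systems}\label{sec-rigid}

Here we complete the proof of Theorem \ref{thm-main}. For the second bound in (\ref{main-ub}) we may assume that $d$ is large, since $Z(G)\le\lambda(\Omega)^N$ always. Set
\[
s=\frac1d+\max\{0,-F(1/2)\}.
\]
By (\ref{Fdecay}) we have $F(1/2)\le C/d-s$. Thus the second half of the integral in (\ref{master}) saves about $s/2$:
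\begin{equation}\label{saving}
\int_{1/2}^1F_W(t)\,dt\le\frac Cd-\frac s2\qquad\mbox{for every $W$.}
\end{equation}
We will find a $W$ for which the remaining terms in (\ref{master}) are at most $C/d+o(s)$. This takes two lemmas. The first attaches to $X$ a pattern of dominant boxes with error rate $O(s)$, and holds for every system.

\begin{lemma}\label{lem-pattern}
There is a random $Y\in\cA^V$, jointly distributed with $X$, such that
\[
\av_e\Prob(Y_e\notin\cD)\le Cs\qquad\mbox{and}\qquad\av_v\Prob(X_v\notin Y_v)\le Cs.
\]
\end{lemma}

\proofof{Lemma \ref{lem-pattern}}
We have $F(1/4)\le Cs$ by (\ref{Fdecay}), and $F(1/2)\ge-s$. So there is $t\in(1/4,1/2)$ with $|F'(t)|\le Cs$ and $F(t)\ge-s$. Fix this $t$, take $W$ constant, and write $T_e=\E\,T(\mu_e)$ and $\beta_e=\Prob(\mu_e\text{ is bad})$. From (\ref{total}), and from (\ref{ode}) with $\theta=1/d$, we get
\begin{equation}\label{small}
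\av_eT_e\le Cs/d\qquad\mbox{and}\qquad\av_e\beta_e\le Cs.
\end{equation}

Let $p_v$ be the conditional law of $X_v$ given $X_{S_t\sm v}$, and define
\[
Y_v=\{a\in\Omega:p_v(a)\ge\kappa/2\}.
\]
This set is nonempty because $\kappa\le1/|\Omega|$. For $v\in e$, let $p_{v,e}$ be the marginal of $\mu_e$ at $v$. The expected relative entropy of $p_v$ with respect to $p_{v,e}$ is
\[
H(X_v\,|\,X_{S_t\sm e})-H(X_v\,|\,X_{S_t\sm v})\le I(X_v;X_{e\sm v}\,|\,X_{S_t\sm e})\le T_e.
\]
By the inequalities of Pinsker and Markov, $\Prob(\|p_v-p_{v,e}\|_\infty>\kappa/4)\le CT_e$. So outside an event of probability at most $\beta_e+CT_e$, the law $\mu_e$ is near some $A\in\cD$ and $\|p_v-p_{v,e}\|_\infty\le\kappa/4$ for every $v\in e$. When this happens, $Y_e=A$. Hence $\Prob(Y_e\notin\cD)\le\beta_e+CT_e$.

Moreover, (\ref{leak}) shows that with probability at most $CT_e$ the law $\mu_e$ is near some $A$ while $X_e\notin A_1\times\dots\times A_r$. Thus $\Prob(X_v\notin Y_v)\le\beta_e+CT_e$ for $v\in e$. Averaging and using (\ref{small}) finishes the proof.
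\qed

The second lemma says that such a pattern has a short approximate description. It relies on the fact that \emph{distinct dominant boxes differ in at least two coordinates}. Indeed, if they differed in just one, then taking the union in that coordinate would give a box of larger weight. (This also shows that every system with $r=2$ is rigid.)

\begin{lemma}\label{lem-describe}
Suppose that the system is rigid and $d\ge4$. Let $Y\in\cA^V$ be random with $\av_e\Prob(Y_e\notin\cD)\le\tau$. Let $R$ be distributed as $S_{1/\sqrt d}$ and independent of $Y$. Then
\[
\frac{H(Y_R\,|\,R)}N\le C\left(\frac1d+\frac{\tau\log d}{\sqrt d}\right)
\quad\mbox{and}\quad
\av_vH(Y_v\,|\,R,Y_R)\le C\left(\frac1d+\tau\log d\right).
\]
\end{lemma}

\proofof{Lemma \ref{lem-describe}}
Let $(B_1,\dots,B_r)$ have an arbitrary distribution $\nu$ on $\cA^r$, with marginals $q_i$. We claim that
\begin{equation}\label{rigid}
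\sum_i\Big(1-\max_{B\in\cA}q_i(B)\Big)\le C\Psi(\nu),
\end{equation}
where
\[
\Psi(\nu)=\nu(\cA^r\sm\cD)+\sum_{i<j}I(B_i;B_j).
\]
The function $\Psi$ is continuous, and by rigidity it vanishes only at the point masses on elements of $\cD$. By compactness it is enough to prove (\ref{rigid}) when $\nu(A)=1-\varepsilon$ for some $A\in\cD$ and $\varepsilon<1/(4r^2)$. The left side is then at most $r\varepsilon$, so we may assume $\nu(\cA^r\sm\cD)\le\varepsilon/2$.

The dominant boxes other than $A$ now have total probability at least $\varepsilon/2$, and each differs from $A$ in at least two coordinates. So for some $i<j$ the event $\{B_i\ne A_i,\ B_j\ne A_j\}$ has probability at least $\varepsilon/r^2$. Under $q_i\times q_j$ its probability is at most $\varepsilon^2$. Relative entropy does not increase when we pass to the indicator of an event, and the relative entropy of $P$ with respect to $Q$ is at least $\sum(\sqrt P-\sqrt Q)^2$. Hence
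\[
I(B_i;B_j)\ge\left(\sqrt\varepsilon/r-\varepsilon\right)^2\ge\varepsilon/(4r^2),
\]
and (\ref{rigid}) follows.

Apply (\ref{tilt}) on the alphabet $\cA$, with unit activities and with a most likely value of $q_i$ as the distinguished singleton. Together with (\ref{rigid}) this gives
\[
\sum_iH(q_i)\le r\theta+C\log(1/\theta)\Psi(\nu).
\]
Now let $f(t)=\av_vH(Y_v|Y_{S_t\sm v})$, and take $\nu$ to be the conditional law of $Y_e$ given $Y_{S_t\sm e}$. Averaging as in the derivation of (\ref{ode}), but with (\ref{pairs}) in place of (\ref{total}), we obtain
\[
f(t)\le\theta+C\log(1/\theta)\left(\tau+\frac{|f'(t)|}d\right)
\]
for $t,\theta\in(0,1/2]$. Lemma \ref{lem-decay} with $m=1$ yields
\[
f(t)\le C\big(\min\{1,(dt)^{-2}\}+\tau\log d\big).
\]
The first quantity in the statement equals $\int_0^{1/\sqrt d}f$ by Lemma \ref{lem-chain}, and the second is at most $f(1/\sqrt d)$. Both bounds follow.
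\qed

\proofof{Theorem \ref{thm-main}}
The first bound in (\ref{main-ub}) was proved in Section \ref{sec-gen}, so we start with the second. Take $Y$ from Lemma \ref{lem-pattern}. Take $R$ as in Lemma \ref{lem-describe}, independent of $(X,Y)$, and put $W=(R,Y_R)$. The sets $S_t$ in the definition of $F_W$ are chosen afresh, independently of $(X,W)$. Lemma \ref{lem-describe} with $\tau=Cs$ gives
\begin{equation}\label{cost}
\frac{I(X;W)}N\le\frac{H(Y_R\,|\,R)}N\le\frac Cd+\frac{Cs\log d}{\sqrt d}.
\end{equation}

Next we bound $F_W(0)$, using $H(X_v|W)\le H(Y_v|W)+H(X_v|Y_v)$. Since $s\ge1/d$, Lemma \ref{lem-describe} shows that the first term has average at most $Cs\log d$. For the second, apply (\ref{tilt}) to the law of $X_v$ given $Y_v$, with $B=Y_v$ and $\theta=1/d$. By Lemma \ref{lem-pattern},
\[
\av_v\big(H(X_v|Y_v)+\E\log\lambda_{X_v}\big)\le\av_v\E\log\lambda(Y_v)+Cs\log d
\]
and
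\[
\av_v\E\log\lambda(Y_v)=\frac1r\av_e\E\log\prod_{v\in e}\lambda(Y_v)\le\frac{\log\eta}r+Cs.
\]
It follows that $F_W(t)\le F_W(0)\le Cs\log d$ for all $t$.

Put $t_0=d^{-1/r}$, which is at most $1/2$ for large $d$. By (\ref{ode}) we may apply (\ref{step}) to $F_W$ with $m=r-1$, $\tau=0$ and $\theta=1/d$. As $d\,t_0^{r-1}=d^{1/r}$, we get
\[
F_W(t_0)\le\frac1d+\frac{Cs\log^2d}{d^{1/r}}.
\]
Splitting the range of integration at $t_0$ and using monotonicity,
\begin{equation}\label{early}
\int_0^{1/2}F_W(t)\,dt\le\frac1d+\frac{Cs\log^2d}{d^{1/r}}.
\end{equation}
Substituting (\ref{saving}), (\ref{cost}) and (\ref{early}) into (\ref{master}) gives
\[
\frac{\log Z(G)}N-\frac{\log\eta}r\le\frac Cd+s\left(\frac{C\log^2d}{d^{1/r}}-\frac12\right).
\]
The last term is negative for large $d$, which proves the second bound in (\ref{main-ub}).

\medskip

It remains to prove the two lower bounds. A \emph{perfect pattern} on a regular $r$-graph is a $y\in\cA^V$ with $y_e\in\cD$ for every edge $e$. Each element of $\prod_vy_v$ is then a coloring, and by regularity these colorings have total weight $\prod_v\lambda(y_v)=\eta^{N/r}$. Choose $\rho\in(0,1)$ such that $\lambda(B\cap B')\le\rho\sqrt{\lambda(B)\lambda(B')}$ for all distinct $B,B'\in\cA$. If two perfect patterns differ at $\ell$ or more vertices, their common colorings have weight at most $\rho^\ell\eta^{N/r}$. So if there are $m$ perfect patterns, any two differing at $\ell$ or more vertices, then
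\begin{equation}\label{union}
Z(G)\ge\left(m-\binom m2\rho^\ell\right)\eta^{N/r}.
\end{equation}
Each dominant box gives a perfect pattern on $L_d$ that is constant on the parts. If $|\cD|\ge2$, then (\ref{union}) gives $Z(L_d)\ge(2-\rho)\eta^{rd}$. Multiplying over the $N/(r^2d)$ components of $\DL$ gives the first lower bound.

Finally, suppose that $\mu$ is a pairwise independent distribution on $\cD$ that is not a point mass, and fix $m\ge3$. For infinitely many $d$ we construct a $d$-regular linear $r$-graph with $N=r^3d$ and $Z(G)\ge(m/2)\eta^{N/r}$. Since $m$ is arbitrary, this rules out every constant in the second bound of (\ref{main-ub}).

Choose a rational distribution $\mu'$ with the same support as $\mu$, so close to $\mu$ that each of its pair marginals is at most $2^{1/m}$ times the product of the corresponding single marginals. Let $\nu$ be the law of $m$ independent samples from $\mu'$. We regard an outcome as a tuple $\omega=(\omega_1,\dots,\omega_r)$ of \emph{labels} $\omega_i\in\cA^m$. The marginals of $\nu$ satisfy $\nu_{ij}(a,b)\le2\nu_i(a)\nu_j(b)$ for $i\ne j$.

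Choose an integer $n\geq 1$ with every $n\nu(\omega)$ integral. Take disjoint sets $V_1,\dots,V_r$ of size $n$, and give the label $a$ to exactly $n\nu_i(a)$ vertices of $V_i$. On each tuple in $V_1\times\dots\times V_r$ whose labels form $\omega$, place
\[
\frac{dn\,\nu(\omega)}{\prod_i\big(n\nu_i(\omega_i)\big)}
\]
parallel edges. Here $d$ is any multiple of $n$ that makes all these numbers integers. In the resulting multi-hypergraph every degree is $d$, and two vertices lie together in at most $2d/n$ edges.

Put $\ell=r^2d/n$. We assign shifts $\sigma_1(e),\dots,\sigma_r(e)\in\mathbb{Z}_\ell$ to the edges, one edge at a time, subject to
\[
\sigma_i(e)-\sigma_j(e)\ne\sigma_i(e')-\sigma_j(e')
\]
whenever distinct edges $e,e'$ share their vertices in both $V_i$ and $V_j$, $i\ne j$. Each new edge faces at most $\binom r2\cdot2d/n<\ell$ such conditions, and each condition excludes a $1/\ell$ fraction of the choices, so this is possible. Let $G$ have vertex set $(V_1\cup\dots\cup V_r)\times\mathbb{Z}_\ell$. For each edge $e=(v_1,\dots,v_r)$ and each $x\in\mathbb{Z}_\ell$, give it the edge $\{(v_i,x+\sigma_i(e)):1\le i\le r\}$. Then $G$ is $d$-regular, it is linear by the choice of shifts, and $N=rn\ell=r^3d$.

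For $1\le j\le m$, assigning to $(v,x)$ the $j$th entry of the label of $v$ gives a perfect pattern. Some marginal of $\mu'$ is not a point mass, so any two of these patterns differ on $\{v\}\times\mathbb{Z}_\ell$ for some $v$. For large $d$, (\ref{union}) now gives $Z(G)\ge(m/2)\eta^{N/r}$.
\qed

\begin{remark}
If $G$ is $d$-regular and each pair of vertices lies in at most $\Delta\le d$ edges, then (\ref{linear}) holds with $d/\Delta$ in place of $d$. The proofs above use $d$ only through (\ref{linear}), so both bounds in (\ref{main-ub}) hold for $G$ with the same substitution.
\end{remark}

\section{Counting Independent Sets}

Theorem \ref{thm-ind} and Corollary \ref{cor-col} both concern systems of the following type. Each color $a$ has a \emph{capacity} $k_a\in\{1,\dots,r\}$, with $\sum_ak_a\ge r$, and $\cR$ consists of the tuples in which each $a$ appears at most $k_a$ times.

\begin{lemma}\label{lem-cap}
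In a system defined by capacities, each color $a$ belongs to exactly $k_a$ of the sets of any dominant box. Every such system is rigid.
\end{lemma}

\proofof{Lemma \ref{lem-cap}}
Nonempty sets $A_1,\dots,A_r$ form a box precisely when each $a$ lies in at most $k_a$ of them. If $a$ lies in fewer, adding it to another set increases the weight. So $\sum_i\mathbf{1}_{\{a\in A_i\}}=k_a$ on $\cD$. Under a pairwise independent distribution on $\cD$ it follows that
\[
\sum_i\mathrm{Var}\big(\mathbf{1}_{\{a\in A_i\}}\big)=\mathrm{Var}\Big(\sum_i\mathbf{1}_{\{a\in A_i\}}\Big)=0
\]
for every $a$. Hence every $A_i$ is almost surely constant.
\qed

\proofof{Theorem \ref{thm-ind}}
Take $\Omega=\{0,1\}$, with capacities $k_0=r$ and $k_1=k$ and activities $\lambda_0=1$ and $\lambda_1=\lambda$. Colorings are the indicator functions of $k$-independent sets. A dominant box has $k$ sets equal to $\{0,1\}$ and the rest equal to $\{0\}$, so $\eta=(1+\lambda)^k$ and $|\cD|=\binom rk\ge2$. Theorem \ref{thm-main} and Lemma \ref{lem-cap} give
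\begin{equation}\label{pf}
\sum_ti^k_t(G)\lambda^t\le(1+\lambda)^{kN/r}e^{C(r,\lambda)N/d}.
\end{equation}
The case $\lambda=1$ is the first bound in (\ref{ind-ub}). For the second, keep only the term $t=\alpha kN/r$ in (\ref{pf}) and choose $\lambda=\alpha/(1-\alpha)$. Then $(1+\lambda)\lambda^{-\alpha}=2^{h(\alpha)}$, and so
\[
i^k_t(G)\le2^{\frac{kN}rh(\alpha)}e^{C(r,\lambda)N/d}.
\]

The first bound in (\ref{ind-lb}) is part of Theorem \ref{thm-main}. For the second we adapt a counting argument from \cite{CGT}. Let $m=N/(r^2d)$ be the number of components of $\DL$. Select $k$ parts in each component, in one of $\binom rk^m$ ways. Then choose a $t$-subset of the $kN/r$ vertices in the selected parts. Every such subset is $k$-independent.

A uniformly chosen subset misses a given selected part with probability at most $(1-\alpha)^{rd}$. By Markov's inequality, at least half of the subsets miss at most $j=2km(1-\alpha)^{rd}$ selected parts. A set obtained in this way determines the selection in every component where it meets $k$ parts, and there are at most $j$ other components. It therefore arises from at most $\binom rk^j$ selections, and
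\[
i^k_t(\DL)\ge\frac12\binom{kN/r}t\binom rk^{m-j},
\]
as required.
\qed

\proofof{Corollary \ref{cor-col}}
Use $q$ colors of activity $1$. Forbidding monochromatic edges means giving every color capacity $r-1$. By Lemma \ref{lem-cap}, a dominant box omits each color from exactly one set. Its weight is thus $\prod_i(q-n_i)$ for integers $n_i\ge0$ with $\sum_in_i=q$. Forbidding repeated colors means giving every color capacity $1$. A dominant box is then a partition of the colors, of weight $\prod_in_i$ with $\sum_in_i=q$.

In both cases the weight is largest when the $n_i$ are as equal as possible, which gives the stated values of $\eta$. In both cases the sets of a dominant box are not all equal, so permuting them shows that $|\cD|\ge2$. The upper and lower bounds now follow from Theorem \ref{thm-main}.
\qed

\end{document}
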